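# A short proof of Gover's theorem on forbidden Q-curvatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gover proved that a non-constant function in the kernel of the critical GJMS operator prevents many functions from being Q-curvatures in the conformal class. We prove all parts of his theorem at once, by adding a constant to one kernel element and integrating by parts once. The proof also removes the extra hypothesis in his second assertion. An independent appendix shows that the case he left open does occur.

## 1. The theorem

Let $(M,c)$ be a closed connected conformal manifold of even dimension $n$. Fix $g_0\in c$. Let $Q$, $P$ and $\int$ denote its Q-curvature, its critical GJMS operator, and integration against its volume measure. We use the same basic facts as Gover [1, 8, 9]: $P$ is formally self-adjoint, $P1=0$, and

$$
e^{n\omega}Q^g=Q+P\omega\qquad\text{for } g=e^{2\omega}g_0. \tag{1}
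$$

Call $f\in C^\infty(M)$ *forbidden* if $Q^g\ne\alpha f$ for all $g\in c$ and all real $\alpha\neq0$.

Suppose that $\ker P$ contains a non-constant function. Gover's theorem [7, Theorem 1.1] makes three assertions.

- **(a)** Some non-zero $u\in\ker P$ is forbidden.
- **(b)** If $\int Q\ne0$ or $\dim\ker P\ge3$, then $u$ can be taken non-constant.
- **(c)** There is a set of forbidden functions with infinite-dimensional span.

The following theorem contains (a), (b) and (c), and drops the hypothesis in (b).

**Theorem 1.** *Suppose that $\ker P$ contains a non-constant function. Then there is a non-constant $u\in\ker P$ such that every smooth $f$ with $uf\ge0$ and $uf\not\equiv0$ is forbidden. In particular, $u$ is forbidden, and the forbidden functions have infinite-dimensional span.*

## 2. The proof

Take a non-constant $u\in\ker P$, and add a constant to it as follows.

- If $\int Q\neq0$, arrange that $\int uQ=0$, and put $w=u$.
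- If $\int Q=0$, arrange that $u>0$, and put $w=1$.

Either way $Pw=0$, $\int wQ=0$, and $w$ has the same sign as $u$ at every point. Let $f$ be as in the statement, and suppose that $Q^g=\alpha f$ with $g=e^{2\omega}g_0$. Multiplying (1) by $w$ and integrating gives

$$
\alpha\int wf\,e^{n\omega}=\int wQ+\int \omega\,Pw=0 .
$$

The integral on the left is positive, so $\alpha=0$. Thus $f$ is forbidden.

This applies to $f=u$. It also applies to the linearly independent functions $\chi_1u,\chi_2u,\dots$, where the $\chi_j\ge0$ are non-zero bump functions with disjoint supports in $\{u\ne0\}$. ∎

## 3. Earlier work and what is new

The only earlier proof of (a)–(c) that I know is Gover's. The later papers [4, 5, 6] quote his results. Gover and Malchiodi [4, Appendix] prove analogues for the non-critical Q-curvatures, and the condition $uf\ge0$ appears in that setting in [5, §5].

The integration by parts above is not new. It is the observation of Branson and Gover [2] that $\int wQ$ is conformally invariant for $w\in\ker P$, and Gover turned it into a sign obstruction. The obstruction given by $w=1$ when $\int Q=0$ is classical.

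What is new is the choice of one function $u$ that serves for all three assertions. Gover looks for forbidden kernel elements inside

$$
\mathcal N(\mathcal Q)=\Big\{w\in\ker P:\int wQ=0\Big\},
$$

so that each is its own test function. This space may contain only constants, and he proves the assertions separately.

- For (a), he counts the codimension of $\mathcal N(\mathcal Q)$.
- For (b), he uses a direct sum decomposition of $\ker P$ when $\int Q\neq0$ (his Theorem 3.4), and a dimension count when $\dim\ker P\ge3$.
- For (c), he introduces a set $\mathcal F$, defined by an intersection over all metrics in $c$. He uses the independence of the odd powers of $u$ when $\mathcal N(\mathcal Q)$ has a non-constant element $u$, and a different family when $\int Q=0$ (his Propositions 2.3, 2.4 and 3.2).

In Section 2 the test function only has to share the sign of $u$, and adding a constant to $u$ always makes such a test function available. The dimension counts, the auxiliary sets, the odd powers and the second family are then unnecessary. The functions $f$ of Theorem 1 still lie in Gover's $\mathcal F$, because $\int_M wf\,d\mu_g>0$ for every $g\in c$. So (c) is also proved for his particular set.

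The shorter argument covers one more case. If

$$
\int Q=0,\qquad \dim\ker P=2,\qquad \mathcal N(\mathcal Q)=\mathbb R, \tag{2}
$$

then Gover writes that "we cannot identify non-constant forbidden functions" in $\ker P$ [7, end of §3]. Theorem 1 provides them.

## Appendix. The remaining case occurs

Nothing here is used in the proof of Theorem 1. The purpose is to show that case (2) is not empty. I know of no earlier example.

**Theorem 2.** *A product of two closed surfaces of genus two carries a smooth metric with $\int Q=0$, $\ker P=\operatorname{span}\{1,v\}$ and $\int vQ\ne0$.*

We use the convention $\Delta\ge0$. In dimension four (see, for example, [6, §1]),

$$
Q=\tfrac16\big(\Delta R+R^2-3|\mathrm{Ric}|^2\big),\qquad
\int FPF=\int\Big[(\Delta F)^2+\tfrac23R|dF|^2-2\,\mathrm{Ric}(\nabla F,\nabla F)\Big].
$$

We need two closed hyperbolic surfaces of genus two, each of area $4\pi$.

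- The surface $(\Sigma,h)$ has Laplace eigenvalues $0<\lambda_1<\frac14<\lambda_2$, counted with multiplicity. Buser [3] shows that $\lambda_1<\frac14$ can be achieved. Otal and Rosas [12] show that $\lambda_2>\frac14$ always holds in genus two.
- The surface $(Y,h')$ has first positive eigenvalue greater than $3$. We take the Bolza surface, where this eigenvalue is $3.83\ldots$ [10].

The use of Buser's surfaces to produce negative eigenvalues of $P$ on products comes from [4, §4].

**Proof.** *Step 1: a family of metrics.* Let $v_0$ be a $\lambda_1$-eigenfunction on $\Sigma$, and choose $p$ with $v_0(p)\ne0$. Take isothermal coordinates $x$ centred at $p$, with $h=|dx|^2$ at $p$. Fix $\psi\in C_c^\infty(\mathbb R^2)$ with $\int_{\mathbb R^2}(\Delta\psi)^2dx=1$. On $M=\Sigma\times Y$, for small $\varepsilon>0$, put

$$
g=e^{2\phi}h+s^{-1}h',\qquad \phi=\tau\varepsilon\,\psi(x/\varepsilon),\qquad (s,\tau)\in D=\big[\tfrac12,\tfrac{11}{16}\big]\times[1,5].
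$$

All limits below are taken as $\varepsilon\to0$ and are uniform on $D$. Write $dA$ and $dA'$ for the area measures of $h$ and $h'$.

The two factors have Gauss curvatures $\ell-1$ and $-s$, where $\ell=e^{-2\phi}\Delta_h\phi+1-e^{-2\phi}$. The function $\ell$ is $O(1/\varepsilon)$ and is supported in a disc of radius $O(\varepsilon)$. Substituting $x=\varepsilon y$ gives

$$
\|\ell\|_{L^{3/2}(\Sigma)}\to0,\qquad \ell^2dA\to\tau^2\delta_p\ \text{ weakly as measures}. \tag{3}
$$

Put $q(s)=4s-1-s^2$ and $E(F)=s\int_M FP^gF\,d\mu_g$. The formulas for $Q$ and $P$ give

$$
3Q^g=e^{-2\phi}\Delta_h\ell+q(s)-(4s-2)\ell-\ell^2, \tag{4}
$$

$$
E(F)=\int_M\Big[\big(e^{-\phi}\Delta_hF+se^{\phi}\Delta_{h'}F\big)^2-\tfrac{4s-2+2\ell}{3}|d_\Sigma F|_h^2-\tfrac{4-2s-4\ell}{3}\,se^{2\phi}|d_YF|_{h'}^2\Big]dA\,dA'.
$$

We regard $E$ as a quadratic form on $H^2(M)$, normed using $h+h'$, and write $E(\cdot,\cdot)$ for its bilinear form.

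*Step 2: coercivity.* Let $E_s$ be the same form with $\phi=\ell=0$. Hölder's inequality and the embedding $H^1(\Sigma)\subset L^6(\Sigma)$, applied on each slice $\Sigma\times\{y\}$, give

$$
|E(F)-E_s(F)|\le C\big(\varepsilon+\|\ell\|_{L^{3/2}}\big)\|F\|_{H^2}^2=o(1)\|F\|_{H^2}^2. \tag{5}
$$

Products of eigenfunctions of $\Delta_h$ and $\Delta_{h'}$, with eigenvalues $\lambda$ and $\nu$, diagonalise $E_s$. The corresponding eigenvalue of $E_s$ is

$$
\Lambda=(\lambda+s\nu)^2-\tfrac{4s-2}{3}\lambda-\tfrac{4-2s}{3}s\nu .
$$

On $D$ we have $\frac{4s-2}3\le\frac14$ and $\frac{4-2s}3\le1$. If $\nu>0$, then $s\nu>\frac32$, so $\Lambda\ge\frac13(\lambda+s\nu)^2$. If $\nu=0$ and $\lambda\ge\lambda_2$, then $\Lambda\ge\big(1-\frac1{4\lambda_2}\big)\lambda^2$.

Let $W\subset H^2(M)$ consist of the functions orthogonal to $1$ and $v_0$ in $L^2(dA\,dA')$. By these bounds and (5), there is $\kappa>0$ such that $E(F)\ge\kappa\|F\|_{H^2}^2$ on $W$, for all $(s,\tau)\in D$ and all small $\varepsilon$.

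*Step 3: the kernel.* By Lax–Milgram there is a unique $v\in v_0+W$ with $E(v,W)=0$. It depends continuously on $(s,\tau)$. Since $E_s(v_0,W)=0$, (5) gives

$$
\kappa\|v-v_0\|_{H^2}^2\le-E(v_0,v-v_0)\le o(1)\|v-v_0\|_{H^2}.
$$

Averaging over $Y$ is symmetric for $E$, preserves $W$ and fixes $v_0$. By uniqueness it fixes $v$. Hence $v$ is a function on $\Sigma$, and $v\to v_0$ in $H^2(\Sigma)$, and so also uniformly. Moreover,

$$
E(v)\to E_s(v_0)=\lambda_1\big(\lambda_1-\tfrac{4s-2}3\big)\|v_0\|_{L^2(M)}^2. \tag{6}
$$

If $E(v)=0$, then $E(v,\cdot)$ vanishes on $\mathbb R\oplus\mathbb Rv\oplus W=H^2(M)$. In that case $v$ is smooth by elliptic regularity, and $P^gv=0$. Since $\ker P^g\cap W=0$, we then have $\ker P^g=\operatorname{span}\{1,v\}$.

*Step 4: choosing the parameters.* For $f\in H^2(\Sigma)$, (4) gives

$$
J(f):=\frac{3s}{4\pi}\int_MfQ^g\,d\mu_g=\int_\Sigma\ell\,\Delta_hf\,dA+\int_\Sigma f\big(q(s)-(4s-2)\ell-\ell^2\big)e^{2\phi}dA.
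$$

For $f=v$, the first term is bounded in absolute value by

$$
\|\ell\|_{L^1}\|\Delta_hv_0\|_{L^\infty}+\|\ell\|_{L^2}\|\Delta_h(v-v_0)\|_{L^2},
$$

which tends to $0$. Using (3) and $\int_\Sigma v_0\,dA=0$, we obtain

$$
J(1)\to4\pi q(s)-\tau^2,\qquad J(v)\to-\tau^2v_0(p). \tag{7}
$$

Note that $9<4\pi q(s)<17$ on $D$. By (6) and (7), we can fix $\varepsilon$ so small that:

- $E(v)$ is positive on the side $s=\frac12$ of $D$ and negative on the side $s=\frac{11}{16}$;
- $J(1)$ is positive on the side $\tau=1$ and negative on the side $\tau=5$;
- $J(v)$ vanishes nowhere on $D$.

The Poincaré–Miranda theorem says that two continuous functions on a rectangle with these boundary signs have a common zero. At a common zero of $E(v)$ and $J(1)$, the metric $g$ has all the required properties. ∎

Theorem 2 answers Question 2 of [7], suggested by Malchiodi [11], in the affirmative. Its conformal class contains no metric of constant Q-curvature. Indeed, integrating (1) would force the constant to be zero, and integrating (1) against $v$ would then give $\int vQ=0$.
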